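\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\Dnew}{D\text{-}\mathrm{new}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
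\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the size of Ribet's isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobian $J^D$ of the Shimura curve of discriminant $D$ is isogenous to $J_0(D)^{\new}$, by a theorem of Ribet. For certain $D$, Ogg predicted an isogeny whose kernel is generated by at most two rational cuspidal divisors. We prove that for infinitely many $D$ the kernel of every isogeny $J_0(D)^{\new}\to J^D$ needs at least $c\sqrt{D}/(\log D)^2$ generators, so that the minimal degree is at least $\exp(D^{1/2-o(1)})$. The same happens for every fixed discriminant as the Eichler level varies. The obstruction is a quotient of an imaginary quadratic class group, detected by the Tate cohomology of an Atkin--Lehner involution.
\end{abstract}

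\maketitle

\section{Introduction}

Fix a square-free integer $D>1$ with an even number of prime factors, and a square-free integer $N$ coprime to $D$. An Eichler order of level $N$ in the rational quaternion algebra of discriminant $D$ defines a Shimura curve $X_0^D(N)$. We write $J_0^D(N)$ for its Jacobian, and $J^D$ when $N=1$. Let $J_0(DN)^{\Dnew}$ be the quotient of $J_0(DN)$ by the subvariety generated by the images of the $J_0(DN/r)$ under the degeneracy maps, where $r$ runs over the primes dividing $D$. By Ribet \cite{RibetIsogeny}, there are isogenies
$$
\pi: J_0(DN)^{\Dnew}\To J_0^D(N)
$$
defined over $\Q$. We call them \textit{Ribet isogenies}. They are obtained indirectly, from the Jacquet--Langlands correspondence and a comparison of rational Tate modules. This leaves open how close the two abelian varieties are, that is, how small $\ker(\pi)$ can be.

Ogg \cite{Ogg} suggested that they can be very close. For $N=1$ and $D=pq$ with $p\in\{2,3,5,7,13\}$, he proposed as a kernel an explicit group of rational cuspidal divisor classes. This group has at most two generators, and its order is $O(D)$. The prediction is correct in dimension at most $3$; see \cite{GoRo}, \cite{GM}. Klosin and Papikian \cite{KP1} proved it for $D=65$, except for the $2$-primary part of the kernel.

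In general the kernel is not cuspidal. Ribet \cite{RibetMult} showed that a mod $\ell$ representation in which the Frobenius at a prime dividing $D$ is a scalar can occur with different multiplicities in the two abelian varieties. Using this, Klosin and Papikian \cite{KP2} disproved Ogg's prediction for $D=7\cdot 701$ and $D=13\cdot 571$. Helm \cite{Helm} described the homomorphisms between such Jacobians in terms of character groups, away from the Eisenstein maximal ideals and the residue characteristics $2$ and $3$. For odd $\ell$, under the Taylor--Wiles hypothesis and at minimal level, Manning \cite{Manning} proved that the multiplicity is $2^k$, where $k$ counts certain primes dividing $D$. These multiplicities are $D^{o(1)}$. We know of no earlier lower bound for the number of generators of $\ker(\pi)$, or for $\log\deg(\pi)$, that is a positive power of the level.

In this paper we prove such a bound. For a finite abelian group $H$, put $\rk(H)=\dim_{\F_2}H/2H$. Thus $H$ needs at least $\rk(H)$ generators, and $\#H\geq 2^{\rk(H)}$.

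\begin{thm}\label{thmIntro}
There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] For infinitely many $D$, every Ribet isogeny $\pi:J_0(D)^{\new}\to J^D$ satisfies
$$
\rk(\ker\pi)\geq c\,\frac{\sqrt{D}}{(\log D)^2}.
$$
\item[(ii)] For infinitely many products of two primes $D=pq$, every Ribet isogeny $\pi:J_0(D)^{\new}\to J^D$ satisfies $\rk(\ker\pi)\geq c\,D^{1/4}/\log D$.
\item[(iii)] For each fixed $D$ there are infinitely many $N$ such that every Ribet isogeny $\pi:J_0(DN)^{\Dnew}\to J_0^D(N)$ satisfies $\rk(\ker\pi)\geq c\sqrt{N}/(\log N)^2$.
\end{itemize}
\end{thm}

Since $\dim J^D\leq 1+D/12$, the number of generators in (i) is at least the square root of the dimension, up to logarithmic factors. Theorem \ref{thmIntro} is deduced from a result which locates a class group in the kernel. Let $\T$ be the polynomial ring over $\Z$ in the Hecke operators $T_\ell$, for primes $\ell\nmid 2DN$. Every Ribet isogeny is $\T$-equivariant, so $\ker(\pi)$ is a $\T$-module. Let $\omega(n)$ be the number of prime divisors of $n$.

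\begin{thm}\label{thmMain}
Let $p$ be a prime dividing $D$, and put $d=DN/p$. Assume that $d$ is odd, that $d>3$, and that $p$ splits as $\fp\bar{\fp}$ in $K=\Q(\sqrt{-d})$. Put
$$
G=\Cl(K)/\langle[\fp]^2\rangle.
$$
Then every Ribet isogeny $\pi:J_0(DN)^{\Dnew}\to J_0^D(N)$ has the following properties.
\begin{itemize}
\item[(i)] $\rk(\ker\pi)\geq \#G-8^{\omega(DN)}$.
\item[(ii)] Let $\chi:G\to\overline{\F}_2^\times$ be a non-trivial character. The kernel $\fm_\chi$ of the homomorphism
$$
\T\To\overline{\F}_2,\qquad T_\ell\longmapsto \sum_{\fl\lhd\cO_K,\ \mathrm{N}\fl=\ell}\chi(\fl),
$$
is a non-Eisenstein maximal ideal in the support of $\ker(\pi)$.
\item[(iii)] If $\#G\geq 16^{\omega(DN)}$, then $K(\ker\pi)$ contains the unramified abelian extension of $K$ corresponding to the quotient $G/G[2]$ of $\Cl(K)$.
\end{itemize}
\end{thm}

The proof uses no multiplicity one or Gorenstein property. This is what lets us work at the prime $2$, including the Eisenstein maximal ideal above it. We compare the actions of the Atkin--Lehner involution $w_d$ on the two sides. On $X_0^D(N)$ it has no fixed points, so its Tate cohomology on the Jacobian is negligible. On $X_0(DN)$ it fixes two copies of $\Cl(K)$. The $p$-old subvariety usually accounts for almost all of the resulting cohomology, but a piece of dimension about $\#G$ survives in the new quotient, and this piece must come from $\ker(\pi)$. It remains to construct fields $K$ in which $[\fp]$ has very small order, while controlling the parity of $\omega(d)$.

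The passage from cohomology to fixed points is Smith theory. Its compatibility with Hecke operators was developed in great generality by Treumann and Venkatesh \cite{TV}; the case that we need is proved directly below. The ideals $\fm_\chi$ are the familiar dihedral maximal ideals of residue characteristic $2$; cf. \cite{KM}. The Frobenius at $p$ is trivial in the associated representations, so part (ii) is a characteristic $2$ counterpart of the phenomenon found in \cite{RibetMult}.

We do not determine the true order of magnitude of the minimal degree. Our results are lower bounds, they concern the $2$-primary part of the kernel, and the method cannot give an exponent larger than $1/2$; see Remark \ref{remLimit}.

\begin{rem}
The abelian varieties above are semistable over $\Q$, so all homomorphisms between them are defined over $\Q$; see \cite{RibetSS}. Hence the theorems apply to all isogenies over $\C$.
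\end{rem}

\section{Tate cohomology}

Let $A$ be an abelian group with an automorphism $w$ such that $w^2=1$. Its \textit{Tate cohomology groups} are the $\F_2$-vector spaces
$$
\hH^0(A)=\ker(1-w)/(1+w)A,\qquad \hH^1(A)=\ker(1+w)/(1-w)A.
$$
We read the index modulo $2$. Replacing $w$ by $-w$ interchanges the two groups. A $w$-equivariant exact sequence $0\to A'\to A\to A''\to 0$ gives an exact sequence
\begin{equation}\label{eqLES}
\cdots\to\hH^i(A')\to\hH^i(A)\to\hH^i(A'')\to\hH^{i+1}(A')\to\cdots,
\end{equation}
which is functorial for maps commuting with $w$. The function $\rk$ does not increase on passing to a subgroup or a quotient, so
\begin{equation}\label{eqRank}
\dim\hH^i(A)\leq\rk(A)\qquad\text{if $A$ is finite}.
\end{equation}
For an abelian variety $A$, we write $\hH^i(A)$ for $\hH^i(A(\C))$.

Let $X$ be a compact connected Riemann surface with a holomorphic involution $w\neq 1$. Let $F$ be the set of fixed points of $w$, and let $J_X$ be the Jacobian of $X$. The group of divisors $\Div(X)$ is the direct sum of $\Z[F]$ and a free module over $\Z[w]/(w^2-1)$. Hence
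\begin{equation}\label{eqDiv}
\hH^0(\Div(X))=\F_2[F],\qquad \hH^1(\Div(X))=0.
\end{equation}
The class of an invariant divisor is given by its coefficients at the fixed points, taken modulo $2$. Let $\F_2[F]^0$ be the subspace of elements of degree zero.

By an \textit{equivariant correspondence of degree $m$} we mean an operator $(f_2)_*f_1^*$, where $\widetilde{X}$ is a compact Riemann surface with an involution, and $f_1,f_2:\widetilde{X}\to X$ are equivariant maps of degree $m$. The following proposition is essentially classical; cf. \cite{Mumford}.

\begin{prop}\label{propSmith}
With this notation:
\begin{itemize}
\item[(i)] If $F\neq\emptyset$, then taking divisor classes induces an isomorphism
$$
\F_2[F]^0\Big/\Big\langle\sum_{x\in F}x\Big\rangle\cong\hH^0(J_X).
$$
\item[(ii)] If $F=\emptyset$, then any product of two equivariant correspondences of even degree annihilates $\hH^0(J_X)$ and $\hH^1(J_X)$.
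\end{itemize}
\end{prop}

\begin{proof}
Let $P$ be the group of principal divisors. We have exact sequences
\begin{gather*}
1\to\C^\times\to\C(X)^\times\to P\to 0,\qquad 0\to P\to\Div^0(X)\to J_X\to 0,\\
0\to\Div^0(X)\to\Div(X)\to\Z\to 0.
\end{gather*}
By Hilbert's Theorem 90 and Tsen's theorem, both Tate cohomology groups of $\C(X)^\times$ vanish. Thus $\hH^i(P)\cong\hH^{i+1}(\C^\times)$. In particular, $\hH^1(P)=0$ and $\hH^0(P)$ has order $2$.

(i) Since $\hH^1(\Z)=0$, we get $\hH^0(\Div^0(X))=\F_2[F]^0$ from \eqref{eqDiv}. This group surjects onto $\hH^0(J_X)$, with kernel of order at most $2$. Choose $u\in\C(X)^\times$ with $u\circ w=-u$. The divisor of $u$ is invariant and has an odd coefficient at every fixed point. Hence the kernel is generated by $\sum_{x\in F}x$.

(ii) Now \eqref{eqDiv} gives $\hH^i(\Div^0(X))\cong\hH^{i+1}(\Z)$, so there is an exact sequence
$$
\hH^{i+1}(\Z)\To\hH^i(J_X)\To\hH^i(\C^\times).
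$$
An equivariant correspondence of degree $m$ acts on all the sequences above, with $(f_2)_*$ acting on functions as the norm. It acts on $\Z$ and on $\C^\times$ as the integer $m$. If $m$ is even, it therefore annihilates both outer terms.
\end{proof}

\section{Hecke algebra}

In this section and the next we keep the notation and assumptions of Theorem \ref{thmMain}. Put
$$
M=DN=pd,\qquad \nu=\omega(d)=\omega(M)-1,\qquad R=\F_2[G].
$$
Let $I\lhd R$ be the ideal generated by the elements $g+g^{-1}$ for $g\in G$, or equivalently by the elements $g^2-1$. Define a ring homomorphism
$$
\theta:\T\To R,\qquad \theta(T_\ell)=\sum_{\fl\lhd\cO_K,\ \mathrm{N}\fl=\ell}[\fl].
$$
We regard $R$ as a $\T$-module through $\theta$. All error terms in the proof will be controlled by small powers of $I$, so we first bound their size.

\begin{lem}\label{lemDim}
For $e\geq 2$ we have $\dim\Ann_R(I^e)=\dim R/I^e\leq 2^{2\nu+e-2}$.
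\end{lem}

\begin{proof}
The pairing on $R$ which sends $(x,y)$ to the coefficient of $1$ in $xy$ is non-degenerate. The orthogonal complement of an ideal is its annihilator, which proves the equality.

If $g\in G$ has odd order, then $g$ is a square, so $g-1\in I$. Moreover $(g-1)^{2^k}=g-1$ for infinitely many $k$, so $g-1\in I^e$. By genus theory, the $2$-primary part of $G$ has generators $g_1,\dots,g_s$ with $s\leq\nu$. Hence $R/I^e$ is spanned by the monomials $\prod_i(g_i-1)^{m_i}$. Since $(g_i-1)^2\in I$, only the monomials with $\sum_i\lfloor m_i/2\rfloor<e$ are needed. Their number is $2^s\binom{e-1+s}{s}\leq 2^{2s+e-2}$.
\end{proof}

Let $\cE\lhd\T$ be the Eisenstein ideal, generated by all $T_\ell-(\ell+1)$. For a prime $r\mid d$, let $\fa_r\lhd\T$ be the annihilator of $J_0(M/r)$. Put
$$
\fa=\prod_{r\mid d}\fa_r.
$$

\begin{prop}\label{propIdeals}
We have $\theta(\cE)R=I$ and $\theta(\fa)R\supseteq I^\nu$.
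\end{prop}

\begin{proof}
Define a locally constant class function $\vartheta:\Gal(\overline{\Q}/\Q)\to R$ as follows. If $\sigma$ fixes $K$ and corresponds to $g\in G$ by class field theory, then $\vartheta(\sigma)=g+g^{-1}$. If $\sigma$ does not fix $K$, then $\vartheta(\sigma)=0$. We have $\vartheta(\Frob_\ell)=\theta(T_\ell)$ for $\ell\nmid 2M$. Since $\ell+1$ is even, the first claim follows from the Chebotarev density theorem.

For the second claim it suffices to show that $g+g^{-1}\in\theta(\fa_r)$ for all $g\in G$ and all primes $r\mid d$. The ring $\T_r=\T/\fa_r$ embeds into the product of the coefficient fields $K_f$ of the newforms $f$ of level dividing $M/r$. The traces of the $2$-adic representations attached to these forms give a continuous class function
$$
\tau:\Gal(\overline{\Q}/\Q)\To\prod_f K_f\otimes\Q_2,\qquad \tau(\Frob_\ell)=T_\ell\quad(\ell\nmid 2M).
$$
By Chebotarev, $\tau$ takes values in the closed subring $\T_r\otimes\Z_2$. Let $\bar{\tau}$ be its reduction to the finite ring $\T_r/2\T_r$.

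Choose $\sigma\in\Gal(\overline{\Q}/K)$ corresponding to $g$. Since $r$ ramifies in $K$, an inertia group at $r$ contains an element $\iota$ which does not fix $K$. Since $r$ is odd and does not divide $M/r$, the representations above are unramified at $r$. Thus
$$
\bar{\tau}(\sigma)=\bar{\tau}(\sigma\iota),\qquad \vartheta(\sigma)=g+g^{-1},\qquad\vartheta(\sigma\iota)=0.
$$
The class function $(\bar{\tau},\vartheta)$ is locally constant. Hence its values at $\sigma$ and $\sigma\iota$ are also its values at $\Frob_\ell$ and $\Frob_{\ell'}$, for some primes $\ell,\ell'\nmid 2M$. Then $T_\ell-T_{\ell'}-2t\in\fa_r$ for some $t\in\T$, and $\theta$ maps this element to $g+g^{-1}$.
\end{proof}

\section{Modular and quaternionic Jacobians}

Write $J=J_0(M)$ and $J'=J_0^D(N)$. On each of the curves $X_0(d)$, $X_0(M)$, $X_0^D(N)$, let $w$ be the Atkin--Lehner involution $w_d$. For $\ell\nmid 2M$, the operator $T_\ell$ is an equivariant correspondence of even degree $\ell+1$ on each of these curves. Let $\alpha:X_0(M)\to X_0(d)$ be the forgetful map, and let $\beta=\alpha\circ w_p$ be the other degeneracy map. Both commute with $w$.

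We recall the description of the fixed points of $w$; cf. \cite{OggReal}. No cusp of $X_0(M)$ is fixed. A non-cuspidal point is a pair $x=(E,C_d+C_p)$, where $E$ is a complex elliptic curve and $C_d$, $C_p$ are cyclic subgroups of orders $d$, $p$. It is fixed if and only if there is $\phi\in\End(E)$ with
$$
\ker(\phi)=C_d,\qquad \phi(E[d])=C_d,\qquad\phi(C_p)=C_p.
$$
In that case $\phi^2\in d\End(E)$. If $t$ is the trace of $\phi$, then $t\phi=\phi^2+d\in d\End(E)$. Taking degrees gives $d\mid t^2$, so $d\mid t$. Since $t^2\leq 4d$ and $d\geq 5$, we get $t=0$, that is, $\phi^2=-d$. In particular $\Aut(E)=\{\pm1\}$. The same description, without $C_p$, applies to $X_0(d)$.

Let $F$ be the set of fixed points on $X_0(M)$. Call $x\in F$ \textit{maximal} if $\End(E)=\cO_K$ and $C_d+C_p$ is stable under $\cO_K$. The index of $\Z[\sqrt{-d}]$ in $\cO_K$ divides $2$, so maximality is a condition at the prime $2$ only. Each class $[\fb]\in\Cl(K)$ gives exactly two maximal points, namely
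$$
E=\C/\fb,\qquad C_d=E[\sqrt{-d}],\qquad C_p=E[\fp]\ \text{ or }\ E[\bar{\fp}].
$$
Define a linear map $\kappa:\F_2[F]\to R$ by sending both of these points to the image of $[\fb]$ in $G$, and sending all non-maximal points to $0$.

\begin{prop}\label{propKappa}
The map $\kappa$ induces a $\T$-linear map $\kappa:\hH^0(J)\to R$. Its image contains $I$, and it vanishes on the image of
$$
\alpha^*+\beta^*:\hH^0(J_0(d)^2)\To\hH^0(J).
$$
\end{prop}

\begin{proof}
Each ideal class occurs twice, so $\kappa(\sum_{x\in F}x)=0$. By Proposition \ref{propSmith}(i), $\kappa$ induces a map on $\hH^0(J)$. Its image contains all differences of elements of $G$. These span the augmentation ideal of $R$, which contains $I$.

Let $x\in F$ and $\ell\nmid 2M$. We have $T_\ell x=\sum_C x/C$, where $C$ runs over the subgroups of order $\ell$ of $E$, and $w(x/C)=x/\phi(C)$. The map $C\mapsto\phi(C)$ is an involution, so the terms with $\phi(C)\neq C$ add up to an element of $(1+w)\Div(X_0(M))$. Hence
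$$
T_\ell x=\sum_{\phi(C)=C}x/C\qquad\text{in }\F_2[F].
$$
Since $\ell$ is odd, a term of this sum is maximal if and only if $x$ is. If $x$ is maximal and $E=\C/\fb$, then the $\phi$-stable subgroups are the $E[\fl]$ with $\mathrm{N}\fl=\ell$, and $E/E[\fl]=\C/\fl^{-1}\fb$. As $[\fl]^{-1}=[\bar{\fl}]$, we obtain $\kappa(T_\ell x)=\theta(T_\ell)\kappa(x)$ for all $x\in F$.

By Proposition \ref{propSmith}(i) for $X_0(d)$, it remains to show that $\kappa(\alpha^*y)=\kappa(\beta^*y)=0$ for every fixed point $y=(E,C_d)$ of $X_0(d)$. Since $\Aut(E)=\{\pm1\}$, the divisors $\alpha^*y$ and $\beta^*y=w_p\alpha^*y$ are reduced. The involution $w_p$ preserves both $F$ and the set of maximal points. If $\End(E)\neq\cO_K$, then neither divisor contains a maximal point. If $E=\C/\fb$ with $\fb$ an ideal of $\cO_K$, then each contains exactly two, and
$$
\kappa(\alpha^*y)=2[\fb]=0,\qquad \kappa(\beta^*y)=[\fb]\left([\fp]^{-1}+[\fp]\right)=0.
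$$
The last equality holds because $[\fp]^2=1$ in $G$.
\end{proof}

Let $A\subset J$ be the image of $\alpha^*+\beta^*:J_0(d)^2\to J$, and put $B=J/A$. Let $Z$ be any of $J$, $B$, $J^{\Dnew}$, $J'$. Then $Z$ is isogenous to a product of abelian varieties attached to newforms of level dividing $M$. Let $Z_{\old}$ be the largest abelian subvariety of $Z$ all of whose factors have level less than $M$. It is stable under $\T$ and $w$. Put
$$
Y=J/J_{\old},\qquad Y'=J'/J'_{\old}.
$$
We also have $Y=Z/Z_{\old}$ for $Z=B$ and for $Z=J^{\Dnew}$. All newforms occurring in $B$ or $J'$ have level divisible by $p$. Those of level less than $M$ thus have level dividing $M/r$ for some prime $r\mid d$, and so
\begin{equation}\label{eqOld}
\fa B_{\old}=0,\qquad \fa J'_{\old}=0.
\end{equation}

\begin{prop}\label{propNew}
Let $U$ be the image of $\hH^0(J)$ in $\hH^0(Y)$. Then $\kappa$ induces a $\T$-linear map
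$$
\bar{\kappa}:U\To R/\Ann_R(I^{\nu+1}).
$$
\end{prop}

\begin{proof}
By Ribet's form of Ihara's lemma \cite[Thm. 4.3]{RibetICM}, the kernel $\Sigma$ of $J_0(d)^2\to A$ is the Shimura subgroup of $J_0(d)$, embedded antidiagonally. The operator $T_\ell$ acts on the Shimura subgroup as $\ell+1$; see \cite{LO}. Thus $\cE\Sigma=0$. From \eqref{eqLES} we have exact sequences of $\T$-modules
\begin{gather*}
\hH^0(B_{\old})\to\hH^0(B)\to\hH^0(Y),\qquad \hH^0(A)\to\hH^0(J)\to\hH^0(B),\\
\hH^0(J_0(d)^2)\to\hH^0(A)\to\hH^1(\Sigma).
\end{gather*}
Suppose that $x\in\hH^0(J)$ maps to zero in $\hH^0(Y)$. By the first sequence and \eqref{eqOld}, $\fa x$ maps to zero in $\hH^0(B)$. By the second, $\fa x$ lies in the image of $\hH^0(A)$. By the third, $\cE\fa x$ lies in the image of $\hH^0(J_0(d)^2)$. Proposition \ref{propKappa} now gives $\theta(\cE\fa)\kappa(x)=0$. Hence $I^{\nu+1}\kappa(x)=0$ by Proposition \ref{propIdeals}.
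\end{proof}

We turn to the Shimura curve.

\begin{prop}\label{propShimura}
The ideal $\fa\cE^2$ annihilates $\hH^0(Y')$ and $\hH^1(Y')$.
\end{prop}

\begin{proof}
We first check that $w$ has no fixed point on $X_0^D(N)$; cf. \cite{OggReal}. Let $\cO$ be the Eichler order. A fixed point would give an elliptic element $\phi\in\cO$ of reduced norm $d$ with $\phi^2\in d\cO$. The trace computation at the beginning of this section shows that $\phi^2=-d$. Then $K$ embeds into the quaternion algebra. This is impossible, since the algebra is ramified at $p$ and $p$ splits in $K$.

By Proposition \ref{propSmith}(ii), $\cE^2$ annihilates $\hH^i(J')$. The claim follows from \eqref{eqOld} and the exact sequence $\hH^i(J')\to\hH^i(Y')\to\hH^{i+1}(J'_{\old})$.
\end{proof}

\begin{lem}\label{lemEquiv}
A Ribet isogeny $\pi$ is $\T$-equivariant. It induces an isogeny $\bar{\pi}:Y\to Y'$ such that $\bar{\pi}w=-w\bar{\pi}$, and the natural map $\ker(\pi)\to\ker(\bar{\pi})$ is surjective.
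\end{lem}

\begin{proof}
By the Eichler--Shimura relation, the reduction of $T_\ell$ modulo $\ell$ is the sum of Frobenius and Verschiebung on both abelian varieties. Since $\pi$ is defined over $\Q$, its reduction commutes with this sum. Reduction is injective on homomorphisms, so $\pi$ commutes with $T_\ell$.

It follows that $\pi$ maps $(J^{\Dnew})_{\old}$ onto $J'_{\old}$. This gives $\bar{\pi}$, and the snake lemma gives the surjectivity on kernels.

Let $f$ be a newform of level $M$, and let $r\mid M$ be a prime. On the factor of $Y$ attached to $f$, the involution $w_r$ is the scalar $-a_r(f)$. On the corresponding factor of $Y'$, it is $-a_r(f)$ if $r\mid N$ and $a_r(f)$ if $r\mid D$. This is the usual sign change in the Jacquet--Langlands correspondence; cf. \cite[\S 1]{BD}. The isogeny $\bar{\pi}$ matches these factors, and $d$ is divisible by an odd number of the primes dividing $D$. Hence $\bar{\pi}w=-w\bar{\pi}$.
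\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Put $H=\ker(\bar{\pi})$. By Lemma \ref{lemEquiv}, the sequence $0\to H\to Y\to Y'\to 0$ is equivariant once $Y'$ is given the involution $-w$. In terms of the original involution on $Y'$, we obtain an exact sequence of $\T$-modules
$$
\hH^0(H)\To\hH^0(Y)\To\hH^1(Y').
$$
By Proposition \ref{propShimura}, the submodule
$$
V=\fa\cE^2U\subseteq\hH^0(Y)
$$
lies in the image of $\hH^0(H)$. Thus $V$ is a subquotient of $\ker(\pi)$ as a $\T$-module. On the other hand, Propositions \ref{propIdeals} and \ref{propKappa} give
$$
\kappa\big(\fa\cE^2\hH^0(J)\big)\supseteq\theta(\fa\cE^2)I\supseteq I^{\nu+3}.
$$
Therefore
\begin{equation}\label{eqKey}
\bar{\kappa}(V)\ \text{ contains the image of }I^{\nu+3}\text{ in }R/\Ann_R(I^{\nu+1}).
\end{equation}

(i) By \eqref{eqRank}, \eqref{eqKey} and Lemma \ref{lemDim},
$$
\rk(\ker\pi)\geq\dim V\geq\dim I^{\nu+3}-\dim\Ann_R(I^{\nu+1})\geq\#G-2^{3\nu+1}-2^{3\nu-1}.
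$$
This is at least $\#G-8^{\nu+1}$.

(ii) Extend $\chi$ to a ring homomorphism $R\to\overline{\F}_2$. Then $\fm_\chi=\ker(\chi\theta)$, which is maximal because the image of $\chi\theta$ is a finite domain. Since $\chi$ is non-trivial of odd order, $\chi(I)\neq 0$. By Proposition \ref{propIdeals}, $\fm_\chi$ does not contain $\cE$. Moreover, $\chi$ vanishes on $\Ann_R(I^{\nu+1})$ but not on $I^{\nu+3}$. By \eqref{eqKey}, $\chi(\bar{\kappa}(V))$ is a non-zero quotient of $V$ annihilated by $\fm_\chi$. Hence $\fm_\chi$ is in the support of $\ker(\pi)$.

(iii) Let $\sigma\in\Gal(\overline{\Q}/K)$ fix $\ker(\pi)$ pointwise, and let $g$ be its image in $G$. We must show that $g^2=1$. By Chebotarev, there is a prime $\ell\nmid 2M\deg(\pi)$ such that $\Frob_\ell$ acts trivially on $\ker(\pi)$ and $\theta(T_\ell)=g+g^{-1}$. The operator $T_\ell=\Frob_\ell+\ell\Frob_\ell^{-1}$ acts on $\ker(\pi)$ as the even integer $1+\ell$, so it annihilates $V$. Now \eqref{eqKey} shows that
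$$
(g^2-1)R\subseteq\Ann_R(I^{2\nu+4}).
$$
By Lemma \ref{lemDim}, the right-hand side has dimension at most $2^{4\nu+2}$. If $g^2\neq 1$, the left-hand side has dimension $\#G-\#(G/\langle g^2\rangle)\geq\#G/2\geq 2^{4\nu+3}$. This is a contradiction.
\end{proof}

\section{Class groups}

It remains to find levels for which $G$ is large. We use the following form of the Landau--Page theorem. For every $X\geq 3$, all imaginary quadratic fields $K$ with discriminant $|\Delta_K|\leq X$, with at most one exception, satisfy
\begin{equation}\label{eqPage}
\#\Cl(K)\gg\frac{\sqrt{|\Delta_K|}}{\log X},
\end{equation}
with an absolute implied constant. This follows from the class number formula and \cite[Thm. 11.4, Cor. 11.10]{MV}.

To produce ideal classes of small order we use a classical device; cf. \cite{AC}. Suppose that $\gamma\in\cO_K$ has norm $p^k$ with $k\geq 1$, and that its trace is prime to $p$. Its characteristic polynomial has two distinct roots in $\F_p$, so $p$ splits in $K$. Since $p\nmid\gamma$, the ideal $(\gamma)$ is the $k$-th power of a prime $\fp$ above $p$. Thus the order of $[\fp]$ divides $k$.

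\begin{prop}\label{propFields}
Let $p$ be a prime, and let $n=2p^j$ with $j$ sufficiently large. Let $\cA$ be a set of at least $n/(\log n)^3$ integers in the interval $(0,n)$, all prime to $2p$. Then there is $a\in\cA$ such that the square-free part $d$ of $a(n-a)$ has the following properties: $d$ is prime to $2p$, we have $n\leq d\leq n^2$, the prime $p$ splits as $\fp\bar{\fp}$ in $K=\Q(\sqrt{-d})$, and
$$
\#\big(\Cl(K)/\langle[\fp]^2\rangle\big)\gg\frac{\sqrt{d}}{(\log d)^2},
$$
with an absolute implied constant.
\end{prop}

\begin{proof}
Here the square-free part of an integer is its quotient by its largest square divisor. For $a\in\cA$, put $b=n-a$ and $x=a-p^j$. The integers $a$ and $b$ are coprime to each other and to $2p$, and
$$
x^2+ab=p^{2j},\qquad p\nmid x.
$$
Put $\gamma=x+\sqrt{-ab}$ if $p$ is odd, and $\gamma=(x+\sqrt{-ab})/2$ if $p=2$. Then $\gamma$ has integral trace prime to $p$. Its norm is $p^k$, with $k=2j$ in the first case and $k=2j-2$ in the second. Hence $\gamma\in\cO_K$, the prime $p$ splits in $K$, and $[\fp]$ has order at most $2j\ll\log n$.

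Put $y=(\log n)^4$. Discard those $a$ for which $\min(a,b)\leq n/y$, and those for which $a$ or $b$ is divisible by $m^2$ for some integer $m>y$. This removes $O(n/y)$ elements, so at least three remain when $j$ is large. For the remaining ones,
$$
n\leq\frac{n^2}{2y^5}\leq\frac{ab}{y^4}\leq d\leq ab\leq\frac{n^2}{4}.
$$
In particular $|\Delta_K|\leq n^2$ and $\cO_K^\times=\{\pm1\}$.

Since $(\gamma)$ is $\fp^k$ or $\bar{\fp}^k$, the field $K$ determines $\gamma$ up to sign and conjugation, and so it determines $|x|$. Thus each field comes from at most two values of $a$. We can therefore choose $a$ so that \eqref{eqPage} holds with $X=n^2$. Dividing by the order of $[\fp]^2$ gives the claim.
\end{proof}

When $N=1$ we also need $pd$ to have an even number of prime factors. Let $\lambda$ be the Liouville function. The signs $\lambda(a)\lambda(n-a)$ have been studied for general $n$ by Mangerel \cite{Mangerel}. We need many negative signs, but only for infinitely many powers of $2$, and for this there is a short argument.

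\begin{lem}\label{lemParity}
Let $S_k$ be the set of odd integers in $(0,2^k)$. For infinitely many $k$, at least $2^k/k^2$ elements $a\in S_k$ satisfy $\lambda(a)\neq\lambda(2^k-a)$.
\end{lem}

\begin{proof}
Suppose that this fails for all $k>i$, where $i\geq 8$ is fixed. For $k>i$, the map
$$
\rho_k:S_k\To S_{k-1},\qquad \rho_k(a)=\min(a,2^k-a),
$$
is exactly two-to-one, and $\rho_k(a)\equiv\pm a\pmod{2^k}$. As $\#S_k=2^{k-1}$, the proportion of $a\in S_k$ with $\lambda(\rho_k(a))\neq\lambda(a)$ is less than $2/k^2$.

For odd $a$, let $\rho(a)$ be the unique element of $S_i$ congruent to $\pm a$ modulo $2^{i+1}$. On $S_k$ we have $\rho=\rho_{i+1}\circ\cdots\circ\rho_k$. Each of these maps preserves the uniform probability measure. So the proportion of $a\in S_k$ with $\lambda(\rho(a))\neq\lambda(a)$ is less than $\sum_{m>i}2/m^2<2/i\leq 1/4$. Hence
$$
\sum_{a\in S_k}\lambda(a)\lambda(\rho(a))\geq\tfrac{1}{2}\#S_k\qquad\text{for all }k>i.
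$$
But $\lambda\circ\rho$ is a fixed periodic function. By the prime number theorem for arithmetic progressions, $\lambda$ has mean value zero on every progression. The sum is therefore $o(2^k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIntro}]
In each case we apply Theorem \ref{thmMain}(i). The term $8^{\omega(DN)}$ is $O_\varepsilon((DN)^\varepsilon)$ for every $\varepsilon>0$, so it will be negligible.

(i) Take $p=2$ and $n=2^k$, with $k$ large and as in Lemma \ref{lemParity}. Let $\cA$ be the set of $a\in S_k$ with $\lambda(a(n-a))=-1$. Then $\#\cA\geq n/k^2\geq n/(\log n)^3$. Let $d$ be given by Proposition \ref{propFields}. It is odd and square-free, and $\lambda(d)=-1$. So $D=2d$ is square-free with an even number of prime factors, and $\#G\gg\sqrt{D}/(\log D)^2$. Since $D\geq n$, we obtain infinitely many $D$.

(ii) Pintz, Steiger and Szemer\'edi \cite{PSS} proved that a subset of $\{1,\dots,X\}$ in which no two elements differ by a non-zero square has $O_C(X/(\log X)^C)$ elements, for every $C>0$. For large $X$, consider the primes $q\in[X,2X]$ for which $\Q(\sqrt{-q})$ satisfies \eqref{eqPage} with $8X$ in place of $X$. At most one prime is excluded, so this set has $\gg X/\log X$ elements. It therefore contains two primes $q$ and $p=q+x^2$ with $x>0$. The element $x+\sqrt{-q}$ has norm $p$ and trace prime to $p$, so $p$ splits in $K=\Q(\sqrt{-q})$ into principal ideals. For $D=pq$ we get $G=\Cl(K)$ and $\#G\gg D^{1/4}/\log D$.

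(iii) Let $p$ be the smallest prime dividing $D$, so that $D'=D/p$ is odd. Take $n=2p^j$, and let $\cA$ be the set of $a\in(0,n)$ with $a\equiv D'\pmod{2pD'^2}$. For large $j$, Proposition \ref{propFields} applies and gives $a$ and $d$. Each prime dividing $D'$ divides $a$ exactly once and does not divide $n-a$. Hence $D'\mid d$. The integer $N=d/D'$ is square-free and coprime to $D$, and $DN=pd$. We have $N\to\infty$ as $j\to\infty$, and
$$
\#G\gg\frac{\sqrt{d}}{(\log d)^2}\geq\frac{\sqrt{N}}{(\log N)^2}
$$
for large $N$.
\end{proof}

\begin{rem}
For the discriminants constructed in (i), Theorem \ref{thmMain}(iii) also applies once $D$ is large. Since $\#G[2]\leq 2^{\nu}$, the points of the kernel of any Ribet isogeny generate a field of degree at least $D^{1/2-o(1)}$. The kernels proposed by Ogg consist of rational points.
\end{rem}

\begin{rem}\label{remExamples}
The hypotheses of Theorem \ref{thmMain}(ii) can be checked by hand. If $q=4p^k-x^2$ is a prime and $p\nmid x$, then the element $(x+\sqrt{-q})/2$ shows that $[\fp]^k=1$ in the class group of $\Q(\sqrt{-q})$. For example,
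$$
431=4\cdot 2^7-9^2,\qquad 971=4\cdot 3^5-1^2,\qquad 419=4\cdot 5^3-9^2,
$$
and the class numbers are $21$, $15$, $9$, respectively. Thus $\#G=3$ for $D=2\cdot 431$, $3\cdot 971$, $5\cdot 419$. In each case the kernel of every Ribet isogeny has a non-Eisenstein maximal ideal of residue characteristic $2$ in its support.
\end{rem}

\begin{rem}\label{remLimit}
The involution $w_d$ has $O(\sqrt{d}\log d)$ fixed points on $X_0(pd)$. So parts (i) and (iii) of Theorem \ref{thmIntro} are, up to logarithmic factors, the most that this argument can give. The exponent $1/2$ would also hold for $D=pq$ with $p$ fixed, in particular in the families considered by Ogg, if there were infinitely many primes $q$ as in Remark \ref{remExamples} with $k=q^{o(1)}$. This follows from Theorem \ref{thmMain}(i) and Siegel's bound for the class number, but we are unable to prove that infinitely many such primes exist.
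\end{rem}

\begin{thebibliography}{99}

\bibitem{AC}
N.~Ankeny and S.~Chowla, \emph{On the divisibility of the class number of quadratic fields}, Pacific J. Math. \textbf{5} (1955), 321--324.

\bibitem{BD}
M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996), 413--456.

\bibitem{GM}
J.~Gonz\'alez and S.~Molina, \emph{The kernel of Ribet's isogeny for genus three Shimura curves}, J. Math. Soc. Japan \textbf{68} (2016), 609--635.

\bibitem{GoRo}
J.~Gonz\'alez and V.~Rotger, \emph{Equations of Shimura curves of genus two}, Int. Math. Res. Not. (2004), no.~14, 661--674.

\bibitem{Helm}
D.~Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. \textbf{160} (2007), 61--117.

\bibitem{KM}
K.~Kedlaya and A.~Medvedovsky, \emph{Mod-$2$ dihedral Galois representations of prime conductor}, arXiv:1806.04653.

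\bibitem{KP1}
K.~Klosin and M.~Papikian, \emph{On Ribet's isogeny for $J_0(65)$}, arXiv:1706.08228.

\bibitem{KP2}
K.~Klosin and M.~Papikian, \emph{Galois extensions and a conjecture of Ogg}, arXiv:1812.05993.

\bibitem{LO}
S.~Ling and J.~Oesterl\'e, \emph{The Shimura subgroup of $J_0(N)$}, Ast\'erisque \textbf{196--197} (1991), 171--203.

\bibitem{Mangerel}
A.~Mangerel, \emph{On a Goldbach-type problem for the Liouville function}, Int. Math. Res. Not. (2024).

\bibitem{Manning}
J.~Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory \textbf{15} (2021), 387--434.

\bibitem{MV}
H.~Montgomery and R.~Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem{Mumford}
D.~Mumford, \emph{Prym varieties I}, Contributions to analysis, Academic Press, 1974, pp.~325--350.

\bibitem{OggReal}
A.~Ogg, \emph{Real points on Shimura curves}, Arithmetic and geometry, Vol.~I, Progr. Math., vol.~35, Birkh\"auser, 1983, pp.~277--307.

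\bibitem{Ogg}
A.~Ogg, \emph{Mauvaise r\'eduction des courbes de Shimura}, S\'eminaire de th\'eorie des nombres, Paris 1983--84, Progr. Math., vol.~59, Birkh\"auser, 1985, pp.~199--217.

\bibitem{PSS}
J.~Pintz, W.~Steiger, and E.~Szemer\'edi, \emph{On sets of natural numbers whose difference set contains no squares}, J. London Math. Soc. (2) \textbf{37} (1988), 219--231.

\bibitem{RibetSS}
K.~Ribet, \emph{Endomorphisms of semi-stable abelian varieties over number fields}, Ann. of Math. (2) \textbf{101} (1975), 555--562.

\bibitem{RibetIsogeny}
K.~Ribet, \emph{Sur les vari\'et\'es ab\'eliennes \`a multiplications r\'eelles}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{291} (1980), A121--A123.

\bibitem{RibetICM}
K.~Ribet, \emph{Congruence relations between modular forms}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984, pp.~503--514.

\bibitem{RibetMult}
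K.~Ribet, \emph{Multiplicities of Galois representations in Jacobians of Shimura curves}, Festschrift in honor of I.~I.~Piatetski-Shapiro, Part II, Israel Math. Conf. Proc., vol.~3, 1990, pp.~221--236.

\bibitem{TV}
D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. (2) \textbf{183} (2016), 177--228.

\end{thebibliography}

\end{document}
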